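\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\def\ii{{\mathrm{i}}}
\def\ee{{\mathrm{e}}}
\def\sub#1{_{\rm #1}}
\def\ket#1{|#1\rangle}
\def\bra#1{\langle #1|}
\def\av#1{\langle #1\rangle}
\def\tr{\mathop{\rm tr}}

\begin{document}

\title{Entanglement guaranteed by two-photon interference
in unbalanced interferometers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how much entanglement is guaranteed by two-photon
interference in unbalanced Mach-Zehnder interferometers.
For arbitrary delays and any number of time bins, we obtain a formula
for the worst-case distillable entanglement and secret key.
It is exact when the arrival times always agree, and accurate to
$\log_2 5$ bits otherwise.
Without timing errors, a visibility of 83\% guarantees 1.31 ebits and
Schmidt number five.
We also solve the problem of choosing the delays, up to an additive
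constant.
At fixed visibility, the number of delays needed is logarithmic in the
longest one.
For white noise in $M$ bins, two delays, $1$ and $\sqrt{M}$, give the
full rate.
\end{abstract}

\maketitle

\section{Introduction}

Time-correlated photon pairs are a resource for quantum communication,
because a single pair can be entangled over many time bins.
Their coherence is usually examined with the Franson interferometer
\cite{Franson}, in which classical fields give at most 50\% visibility
\cite{Ou}.
Nakanishi {\it et al.} observed 83\% with pairs from a photonic crystal
fiber and concluded that the correlation is nonclassical
\cite{Nakanishi}.
Such a comparison does not tell us how much entanglement is present.

Several lower bounds are known.
Zhang {\it et al.} bounded the secret key through a time-frequency
covariance matrix \cite{Zhang}.
Brougham {\it et al.} showed that a single delay leaves room for strong
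attacks and proposed using several \cite{Brougham}.
Tiranov {\it et al.} and Martin {\it et al.} bounded the entanglement
of formation by completing the density matrix numerically
\cite{Tiranov,Martin}.
Matrix completion also underlies recent bounds on the key rate and the
Schmidt number \cite{Kanitschar,Schiffer}.
Large entanglement has been certified with frequency measurements as
well \cite{Chang}, but here we consider only interferometers and
arrival times.

The closest work is that of Sola\v{r} {\it et al.} \cite{Solar}.
They searched all sets of up to three delays for white noise in
$M\le30$ bins, using a min-entropy bound, and recommended the pair
$\{1,\lfloor M/2\rfloor\}$.
They noted that a tighter analysis might change this rule, and they
left other types of noise open.
To our knowledge, neither the true worst case nor the best delays for
large $M$ have been determined.

In this paper, we first derive a sharp limit on the fringe for each
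Schmidt number, Eq.~(\ref{schmidt}).
We then bound the worst-case distillable entanglement and key from both
sides, Eq.~(\ref{main}).
Next, we optimize the delays.
At fixed visibility, Eq.~(\ref{delays}) gives the optimum for any
number and range of delays, up to a constant.
For white noise, Eq.~(\ref{white}) shows that $\{1,\sqrt M\}$ performs
as well as full tomography, up to a constant, whereas
$\{1,M/2\}$ can asymptotically certify at most half as much.

\section{Entanglement guaranteed by interference fringes}

\subsection{Two-photon interference of an arbitrary state}

We consider one signal photon and one idler photon in an arbitrary
state $\rho$ over finitely many time bins.
As in Refs.~\cite{Tiranov,Martin,Solar}, we trust the measurement
apparatus and work with states that have one photon on each side.
We define
\begin{align}
 P_{jk}&=\bra{j,k}\rho\ket{j,k}, &
 r_{jk}&=\bra{j,j}\rho\ket{k,k},\nonumber\\
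 F&=\sum_j r_{jj}, & W_n&=\sum_j r_{j-n,j}.
\end{align}
Thus $F$ is the probability that the arrival times agree when the
photons are detected directly. We assume $F>0$.

An interferometer with a delay of $n$ bins and phase $\phi$ detects
a photon in bin $j$ with the amplitude
$(\bra{j}+\ee^{\ii\phi}\bra{j-n})/2$.
Summed over $j$, the coincidence probability is
\begin{align}
 \frac1{16}\Big[&2F+\sum_j(P_{j,j+n}+P_{j+n,j})\nonumber\\
 &+2\,{\rm Re}\,\ee^{\ii(\phi\sub s+\phi\sub i)}W_n+\cdots\Big].
\end{align}
The omitted terms oscillate with $\phi\sub s$, $\phi\sub i$, or
$\phi\sub s-\phi\sub i$.
If the fringe in $\phi\sub s+\phi\sub i$ has visibility at least $V$,
it follows that
\begin{align}
 |W_n|\ge FV. \label{WV}
\end{align}
When both photons cross one interferometer, as in
Ref.~\cite{Nakanishi}, this is the fringe with half the pump period.

The lower bounds below also hold in continuous time, provided that the
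delays are multiples of a time $\tau$ longer than the coincidence gate.
To see this, let both stations measure and announce their arrival times
modulo $\tau$, which commute with the delays.
For given outcomes, at most one difference of bin numbers passes the
gate, and the idler bins are relabeled to make it zero.
If none passes, the pair is replaced by $\ket{0,1}$.
These local operations and classical communication (LOCC) preserve $F$
and $W_n$ and cannot increase entanglement.
Truncation to a long finite range changes $F$ and $W_n$ arbitrarily
little.

We use natural logarithms, so one bit is $\ln2$.
The binary and von Neumann entropies are $h$ and $S$.
The distillable entanglement $E\sub D$ and distillable key $K\sub D$
are asymptotic rates per pair with two-way communication.
They satisfy $E\sub D\le K\sub D$, and $E\sub D$ is also a lower bound
on the entanglement of formation.

\subsection{Schmidt number}

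Take a pure state whose coefficient matrix $\psi_{jk}$ has rank at most
$d$, and put $x_j=\psi_{jj}$.
With the shift $U\ket j=\ket{j+1}$, define
\begin{align}
 Q=1+\tfrac12(\ee^{\ii\phi}U^n+\ee^{-\ii\phi}U^{-n})\ge0 .
\end{align}
Then $F+{\rm Re}\,\ee^{\ii\phi}W_n=\bra xQ\ket x$.
Let $z=Qx$, and let $\Pi$ project onto the $d$ bins with the largest
$|z_j|$.
The squared singular values of $\psi$ sum to one, and at most $d$ are
nonzero.
The von Neumann trace inequality and the Cauchy-Schwarz inequality
therefore give
\begin{align}
 \bra xQ\ket x&=\sum_j z_j^*\psi_{jj}\le\|\Pi Qx\|\nonumber\\
 &\le\|\Pi Q\Pi\|^{1/2}\bra xQ\ket x^{1/2}.
\end{align}
The matrix $\Pi Q\Pi$ is a direct sum of nearest-neighbor chains with
at most $d$ sites, so its norm is at most $1+\cos[\pi/(d+1)]$.
This bound on $F+{\rm Re}\,\ee^{\ii\phi}W_n$ extends to mixtures by
linearity.
Optimizing $\phi$ and using Eq.~(\ref{WV}), we find that every state
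with Schmidt number at most $d$ obeys
\begin{align}
 F(1+V)\le1+\cos\frac{\pi}{d+1}. \label{schmidt}
\end{align}
Equality holds for the state proportional to
$\sum_{l=1}^d\sin[\pi l/(d+1)]\ket{ln,ln}$, whose profile is familiar
from phase estimation \cite{Berry}.

For $F=1$, the exact limits for $d=2,3,4,5$ are thus
50\%, 70.7\%, 80.9\%, and 86.6\%.
A visibility of 83\% requires $d\ge4$ if $F\ge0.94$, and $d\ge5$ if
$F\ge0.99$.

\subsection{Coherence between time bins}

Suppose that the delays $n_1,\dots,n_K$ give visibilities of at least
$V_1,\dots,V_K\in[0,1)$.
We write $\av{\cdot}$ for the uniform average over
$\theta\in[-\pi,\pi]$, and define
\begin{align}
 Z(\boldsymbol\kappa)&=\Big\langle
 \exp\sum_k\kappa_k\cos n_k\theta\Big\rangle,\\
 G&=\max_{\kappa_k\ge0}\Big[\sum_k\kappa_kV_k
 -\ln Z(\boldsymbol\kappa)\Big]. \label{G}
\end{align}
This is a concave maximization in $K$ variables, and the number of bins
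does not enter.

We need two properties of $Z$.
The expansion
$\ee^{\kappa\cos y}=\sum_mI_m(\kappa)\ee^{\ii my}$ in modified Bessel
functions, which are nonnegative, gives
\begin{align}
 Z=\sum_{\boldsymbol m:\,\sum_km_kn_k=0}\ \prod_kI_{m_k}(\kappa_k)
 \ \ge\ \prod_kI_0(\kappa_k). \label{Zsum}
\end{align}
Next, let all $n_k\le N$ and put $w=\sum_k\kappa_k$.
The exponent in $Z$ is at least $w(1-N^2\theta^2/2)$.
On the interval $|\theta|\le\sqrt3/(N\sqrt{1+w})$, its mean is at least
$w-1/2$.
Jensen's inequality and $\sqrt{3/\ee}/\pi>1/3$ then give
\begin{align}
 Z\ge\frac{\ee^{w}}{3N\sqrt{1+w}}. \label{Zpeak}
\end{align}
In particular, the maximum in Eq.~(\ref{G}) is attained.
As a finite convex function of the $V_k<1$, $G$ is continuous.

The normalized matrix $\hat r=r/F$ has the relative entropy of
coherence
\begin{align}
 C=S({\rm diag}\,\hat r)-S(\hat r)=D(\hat r\,\|\,{\rm diag}\,\hat r).
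\end{align}
We bound $C$ by the argument used for entropic number-phase
uncertainty relations \cite{Rojas,Hall}.
The vectors $\ket\theta=\sum_j\ee^{\ii j\theta}\ket j$ define a
measurement.
It gives the density $f(\theta)=\bra\theta\hat r\ket\theta$ for
$\hat r$, and the uniform density for ${\rm diag}\,\hat r$.
Monotonicity of the relative entropy implies $C\ge\av{f\ln f}$.

Since $\av{f\ee^{-\ii n\theta}}=W_n/F$, there are phases $\phi_k$ with
$\av{f\cos(n_k\theta+\phi_k)}\ge V_k$.
For $u=\sum_k\kappa_k\cos(n_k\theta+\phi_k)$, the Gibbs inequality
reads $\av{f\ln f}\ge\av{fu}-\ln\av{\ee^u}$.
The phases only multiply the terms of Eq.~(\ref{Zsum}) by factors of
modulus one, so $\av{\ee^u}\le Z$.
Hence
\begin{align}
 C\ge\av{f\ln f}\ge G. \label{CG}
\end{align}
No phase relation between different interferometers has to be known.

For a pure state of rank at most $d$, we have
$Ff\le(\sum_j|x_j|)^2\le d$ (compare Refs.~\cite{Terhal,Schiffer}).
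The bound $Ff\le d$ extends to mixtures, and
$\av{f\ln f}\le\ln\max f$.
The Schmidt number therefore also satisfies
\begin{align}
 d\ge F\ee^G. \label{dG}
\end{align}

\subsection{Removal of timing errors}

The state $\rho_0=\sum_{jk}\hat r_{jk}\ket{j,j}\bra{k,k}$ has coherent
information $C$.
The hashing inequality \cite{Devetak}, which states that $E\sub D$ is
at least the coherent information, gives $E\sub D(\rho_0)\ge C$.
It remains to extract $\rho_0$ from $\rho$.
Correcting a timing error can cost $\ln M$ in $M$ bins, so we only
locate the errors and discard them.
We use the breeding method \cite{Bennett}, in the spirit of the
treatment of isotropic states by Vollbrecht and Wolf \cite{Vollbrecht}.

Let $a$ assign a bit to each bin.
A pair in $\ket{j,k}$ has the flag $a(j)\oplus a(k)$, which equals one
with some probability $\epsilon$.
Consider many identical pairs.
For a chosen subset, each station adds its bits coherently to its half
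of a borrowed ebit and measures that half.
Comparing the outcomes projects onto the parity of the flags in the
subset and causes no other disturbance.
Random parities at the rate $h(\epsilon)+o(1)$ determine all flags with
probability tending to one.
By the gentle measurement lemma, the flags are thus measured
projectively, with vanishing error, at the cost $h(\epsilon)$ per pair.

We apply this step with functions $a_1,\dots,a_J$ in turn, each time
keeping only the pairs with flag zero.
Let $\ell$ be the first step at which a pair is flagged, with
$\ell=\infty$ if it survives.
By the chain rule, the total cost per initial pair is the Shannon
entropy $H(\ell)$ under the distribution $P_{jk}$.

Now choose the functions independently and uniformly at random.
After averaging over them, $\ell=l$ has probability $(1-F)2^{-l}$ for
$l\le J$.
Merging outcomes lowers the entropy, and the entropy is concave.
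The average cost is therefore at most
\begin{align}
 \delta(F)=h(F)+2(1-F)\ln2\le\ln5 . \label{delta}
\end{align}
The functions fail to distinguish some two of the $M$ bins with
probability at most $M^22^{-J}$.
For large $J$, there is thus a choice that distinguishes all bins and
costs at most $\delta(F)/(1-M^22^{-J})$.
With this choice, a fraction $F$ of the pairs survives, in the state
$\rho_0$.
Hashing these pairs, repaying the borrowed ebits, and letting
$J\to\infty$, we obtain
\begin{align}
 E\sub D(\rho)\ge FC-\delta(F). \label{ED}
\end{align}

We must still justify the borrowing.
If $\rho$ is distillable, we can process the pairs in many batches and
obtain the ebits for the first batch from a vanishing fraction of them.
Suppose instead that $E\sub D(\rho)=0$.
A two-qubit state with nonpositive partial transpose is distillable
\cite{Horodecki97}, so projection onto any two bins shows that
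$|r_{jk}|\le(P_{jk}+P_{kj})/2$ for $j\ne k$.
Summation gives $\sum_{jk}|\hat r_{jk}|\le1/F$.
The logarithm of this sum is the logarithmic negativity of $\rho_0$,
which is at least $E\sub D(\rho_0)\ge C$ \cite{Vidal}.
Then $FC\le-F\ln F\le\delta(F)$, and Eq.~(\ref{ED}) holds trivially.

The same rate of secret key is obtained against collective attacks
with direct detection and classical processing.
The signal station announces the parities of its bits, and the idler
station replies with the flagged positions.
We give the discarded records to the eavesdropper, who also holds a
purification of $\rho$.
Her conditional entropy of each surviving bin number is $C$.
The announced parities reduce it by at most $H(\ell)$ per initial pair,
so privacy amplification \cite{Renner} yields $FC-\delta(F)$.

\subsection{Worst-case states}

We use the bound $K\sub D(\rho)\le D(\rho\|\sigma)$, which holds for
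every separable $\sigma$ \cite{Horodecki05}.
Let $\rho$ be the sum of $F\rho_0$ and a diagonal operator supported on
$j\ne k$.
Taking $\sigma={\rm diag}\,\rho$ gives
\begin{align}
 K\sub D(\rho)\le FC. \label{upper}
\end{align}

Let $\boldsymbol\kappa$ maximize Eq.~(\ref{G}), and set
$f_*=Z^{-1}\exp\sum_k\kappa_k\cos n_k\theta$.
The conditions for a maximum are $\av{f_*\cos n_k\theta}\ge V_k$, with
equality when $\kappa_k>0$.
Hence $\av{f_*\ln f_*}=G$.
On $M$ bins, take the density matrix
\begin{align}
 \hat r_{jk}=\frac1M\av{f_*\,\ee^{\ii(j-k)\theta}}. \label{toeplitz}
\end{align}
The eigenvalues of $M\hat r$ are $t_b=\av{f_*|y_b|^2}$, where
$y_b(\theta)$ are the Fourier transforms of its normalized
eigenvectors.
These satisfy $\av{|y_b|^2}=1$ and $\sum_b|y_b|^2=M$.
Jensen's inequality gives
\begin{align}
 C=\frac1M\sum_bt_b\ln t_b\le\av{f_*\ln f_*}=G. \label{CleG}
\end{align}
We put the remaining weight $1-F$ on a product state $\ket{j,k}$ whose
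time difference is neither zero nor one of the delays.
The visibilities are then $(1-n_k/M)\av{f_*\cos n_k\theta}$.
To make them at least $V_k$, we start from slightly larger $V_k$, take
$M$ large, and use the continuity of $G$.

Let $E\sub{min}$ be the infimum of either $E\sub D$ or $K\sub D$ over
all states with the given $F$ and with visibilities of at least $V_k$.
Equations (\ref{CG}), (\ref{ED}), (\ref{upper}), and (\ref{CleG}) prove
\begin{align}
 FG-\delta(F)\le E\sub{min}\le FG. \label{main}
\end{align}
For $F=1$, the worst case is exactly $G$.
In general, no analysis of these data can improve the lower bound by
more than $\delta(F)$, whatever the dimension and the number of delays.

For a single delay, $G$ becomes
\begin{align}
 G_1(V)=\kappa V-\ln I_0(\kappa),\qquad
 \frac{I_1(\kappa)}{I_0(\kappa)}=V. \label{G1}
\end{align}
The asymptotic expansion of $I_0$ gives
\begin{align}
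 G_1(V)=\frac12\ln\frac{\pi}{\ee(1-V)}+o(1)\qquad(V\to1).
 \label{G1asy}
\end{align}
At $V=0.83$, we have $\kappa\simeq3.3$ and $I_0(3.3)\simeq6.243$, so
$G_1\simeq1.31$ bits.

\section{Choice of delays}

\subsection{Fixed visibility}

Suppose that every delay gives the same visibility $V\in(0,1)$.
This describes, for example, delay-independent phase noise with a
continuous pump.
Let $G\sub{max}$ be the largest $G$ over $K$ delays in
$\{1,\dots,N\}$, with $N\ge2$.
We will compare it with
\begin{align}
 \Gamma&=\max_{\kappa\ge0}\,[K\kappa V-\ln(Z_1+Z_2)],\\
 Z_1&=I_0(\kappa)^K,\qquad Z_2=\frac{\ee^{K\kappa}}{N\sqrt{1+K\kappa}}.
\end{align}

For any delays, let $\kappa$ be the mean of the $\kappa_k$.
Equation (\ref{Zsum}) and the convexity of $\ln I_0$ give $Z\ge Z_1$,
and Eq.~(\ref{Zpeak}) gives $Z\ge Z_2/3$.
Thus $Z\ge(Z_1+Z_2)/4$, and $G\sub{max}\le\Gamma+\ln4$.

For the opposite bound, we set all $\kappa_k=\kappa$ and draw the
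delays at random, as in the construction of expanding Cayley graphs
\cite{Alon}.
Each delay is the absolute difference of two independent uniform
integers from $1$ to $N$.
A zero delay can afterward be replaced by $1$, which does not increase
$Z$.
With $\mathbb E$ denoting the mean over this choice,
\begin{align}
 \mathbb E\cos n\theta=\Lambda(\theta)
 =\left[\frac{\sin(N\theta/2)}{N\sin(\theta/2)}\right]^2,
 \qquad\av\Lambda=\frac1N .
\end{align}
Put $p=\ee^{-\kappa}I_0(\kappa)$. The Bessel expansion gives
\begin{align}
 \mathbb E\,\ee^{\kappa(\cos n\theta-1)}
 =p+(1-p)\sum_{m\ge1}c_m\Lambda(m\theta),
\end{align}
where $c_m\ge0$ and $\sum_mc_m=1$.
The $K$th power is convex, and $\av\cdot$ is invariant under
$\theta\to m\theta$. Therefore
\begin{align}
 \mathbb EZ&\le\ee^{K\kappa}\av{[p+(1-p)\Lambda]^K}\nonumber\\
 &=Z_1+\ee^{K\kappa}\sum_{l=1}^Kb_l\av{\Lambda^l}, \label{EZ}
\end{align}
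where $b_l=\binom Kl(1-p)^lp^{K-l}$.

For $|\theta|\le\pi/N$, we use $1-\cos y\ge2y^2/\pi^2$ and
$\mathbb En^2=(N^2-1)/6\ge N^2/8$.
They give $\Lambda\le\exp(-N^2\theta^2/4\pi^2)$.
For the remaining $\theta$, we have
$\Lambda\le[N\sin(\pi/2N)]^{-2}\le1/2$.
Adding the two regions, we find
\begin{align}
 \av{\Lambda^l}\le\frac{\sqrt\pi}{N\sqrt l}+\frac{2^{1-l}}N
 \le\frac3{N\sqrt l}.
\end{align}
Put $\nu=K(1-p)$.
The binomial weights satisfy $\sum_{l}b_l/(l+1)\le1/\nu$, so
\begin{align}
 \Big(\sum_{l\ge1}\frac{b_l}{\sqrt l}\Big)^2
 \le\sum_{l\ge1}\frac{b_l}l
 \le\min\Big\{1,\frac2\nu\Big\}\le\frac3{1+\nu}.
\end{align}
Furthermore,
$p\le\av{(1+\kappa-\kappa\cos\theta)^{-1}}=(1+2\kappa)^{-1/2}$.
This implies $1-p\ge2\kappa/(2+3\kappa)$, and hence
$1+\nu\ge2(1+K\kappa)/[3(1+\kappa)]$.
Substitution into Eq.~(\ref{EZ}) yields
\begin{align}
 \mathbb EZ\le7\sqrt{1+\kappa}\,(Z_1+Z_2). \label{EZ2}
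\end{align}
Some choice of delays has $Z$ no larger than this mean.

Finally, we bound the $\kappa$ that maximizes $\Gamma$.
The inequality
$I_1/I_0\ge\kappa/(1+\sqrt{1+\kappa^2})$ \cite{Amos} gives
$I_1/I_0\ge1-1/\kappa$.
Both $\ln Z_1$ and $\ln Z_2$ then have derivatives of at least
$K(1-1/\kappa)$, so the maximizer satisfies $\kappa\le1/(1-V)$.
We conclude that
\begin{align}
 \Gamma-\ln\frac{10}{\sqrt{1-V}}\le G\sub{max}\le\Gamma+\ln4 .
 \label{delays}
\end{align}
The gap is independent of $K$ and $N$.
By Markov's inequality, random delays miss the lower bound by more than
$t$ with probability at most $\ee^{-t}$.

We can now count the interferometers that are needed.
The bound $Z\ge Z_1$ gives $G\sub{max}\le KG_1(V)$, so a fixed number
of delays certifies only a bounded amount.
For any $K$, the bounds $Z\ge1$ and Eq.~(\ref{Zpeak}) give
$G\sub{max}\le V\ln N+O(\ln\ln N)$.
If $N\to\infty$ with $K/\ln N\to\alpha$, Eq.~(\ref{delays}) shows that
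$G\sub{max}/\ln N$ tends to
\begin{align}
 \max_{\kappa\ge0}\min\{\alpha[\kappa V-\ln I_0(\kappa)],\
 1-\alpha\kappa(1-V)\}.
\end{align}
For large $\alpha$, the maximum lies where
$\alpha[\kappa-\ln I_0(\kappa)]=1$, and its value is
$V-(1-V)/(4\alpha)+O(\alpha^{-2})$.
Thus $\Theta(\ln N)$ delays are necessary and sufficient to obtain any
fixed fraction below one of what all $N$ delays provide.

An explicit choice is $n_k=4^{k-1}$.
In Eq.~(\ref{Zsum}), the preceding indices confine each $m_k$ with
$k<K$ to one residue class modulo four, and they determine $m_K$.
The sum of $I_m(\kappa)$ over the class $a$ is
\begin{align}
 \frac14\sum_{j=0}^3\ee^{\kappa\cos(\pi j/2)}\cos\frac{\pi ja}2
 \le\cosh^2\frac\kappa2 ,
\end{align}
and $I_m\le I_0$.
Hence $Z\le I_0(\kappa_K)\prod_{k<K}\cosh^2(\kappa_k/2)$.
Maximizing over each $\kappa_k$ separately, we obtain
\begin{align}
 G\ge G_1(V)+2(K-1)\Big[\ln2-h\Big(\frac{1+V}2\Big)\Big].
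 \label{four}
\end{align}
At $V=0.83$, each added delay raises this bound by 1.16 bits, while no
choice can give more than 1.31 bits per delay.
By Eq.~(\ref{dG}), the certified Schmidt number grows exponentially
with $K$.

For comparison, Refs.~\cite{Tiranov,Martin,Schiffer} bound the
entanglement of formation by $-\ln(1-B^2/2)$.
Here $B$ is at most $2|\mathcal C|^{-1/2}\sum_{\mathcal C}|r_{jk}|$ for
a chosen set $\mathcal C$ of index pairs $j<k$.
In a long frame, the data are compatible with all off-diagonal $r_{jk}$
being close to $V/M$, which gives $B\le\sqrt2V$ in the limit.
That method therefore cannot exceed $-\ln(1-V^2)$, or 1.68 ebits at
$V=0.83$, however many delays are measured.
With $F=1$, Eq.~(\ref{four}) gives more than 4.7 distillable ebits from
four delays.

\subsection{White noise in a finite frame}

We next take the data used in Ref.~\cite{Solar}.
They consist of all $P_{jk}$ and of ${\rm Re}\,r_{j,j+n}$ at the chosen
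delays, with the values given by
\begin{align}
 \rho_v=v\ket\Phi\bra\Phi+\frac{1-v}{M^2}\openone,\qquad
 \ket\Phi=\sum_{j=0}^{M-1}\frac{\ket{j,j}}{\sqrt M}.
\end{align}
The actual state is arbitrary apart from these values.
We have $F=v+(1-v)/M$, $\hat r_{jj}=1/M$, and
${\rm Re}\,\hat r_{j,j+n}=\eta/M$, where
\begin{align}
 1-\eta=\frac{1-v}{MF}. \label{eta}
\end{align}

Let $M=q^2$, and arrange the bins row by row on a $q\times q$ grid.
The delays $1$ and $q$ cover all of its edges, of which there are fewer
than $2M$.
The grid Laplacian
$\mathcal L=\sum_{\rm edges}(\ket j-\ket k)(\bra j-\bra k)$ thus obeys
$\tr\hat r\mathcal L\le4(1-\eta)$.
Its eigenvalues are $\lambda_a+\lambda_b$ with $0\le a,b<q$, where
\begin{align}
 \lambda_a=4\sin^2\frac{\pi a}{2q}\ge\frac{4a}{M}.
\end{align}
When $\hat r$ is measured in this eigenbasis, the mean of $a+b$ is at
most $(1-v)/F$.
The outcome entropy is at least $S(\hat r)$.
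A nonnegative integer with mean $y$ has entropy at most
$g(y)=(1+y)\ln(1+y)-y\ln y$, which is increasing and concave with
$g(0)=0$. It follows that
\begin{align}
 FS(\hat r)\le2Fg\Big(\frac{1-v}{2F}\Big)\le2g\Big(\frac{1-v}2\Big).
\end{align}
Since $C=\ln M-S(\hat r)$, Eq.~(\ref{ED}) gives
\begin{align}
 E\sub D\ge F\ln M-2g\Big(\frac{1-v}2\Big)-\delta(F). \label{white}
\end{align}
The same bound holds for the key obtained by classical processing.

Convexity of the relative entropy gives $K\sub D(\rho_v)\le v\ln M$.
Thus even full tomography can improve Eq.~(\ref{white}) by at most
$2g(1/2)+\ln5$, for all $v$ and $M=q^2$.
At $M=25$ and $v=0.9$, the delays $\{1,5\}$ give 2.97 bits per pair.
The min-entropy bound of Ref.~\cite{Solar}, Eq.~(24) there, gives
1.76 bits with complete knowledge of the state.
For fixed $v<1$, that bound becomes negative as $M$ grows, while
Eq.~(\ref{white}) grows as $v\ln M$.
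Part of the gain comes from two-way communication.
If we replace $\delta(F)$ by their one-way error-correction cost, the
example still gives 2.72 bits.

We now show that the choice of delays matters.
Fix $0<v<1$ and let $M$ be large.
We replace the block $r$ of $\rho_v$ by another block with the same
measured elements, and apply Eq.~(\ref{upper}).
For any single delay, we use Eq.~(\ref{toeplitz}) with visibility
parameter $\eta$.
Equations (\ref{CleG}), (\ref{G1asy}), and (\ref{eta}) give
$C\le\frac12\ln M+O(1)$.

For the delays $\{1,M/2\}$ with even $M$, we take $\hat r$ diagonal in
the discrete Fourier basis, with a symmetric distribution of the
frequency index $m$ modulo $M$.
The data require both $(-1)^m$ and $\cos(2\pi m/M)$ to have mean
$\eta$.
We place the total weight $(1-\eta)/2$ on $m=\pm1$ and the rest on even
$m$, which meets the first condition.

Let $b=\lfloor M\sqrt{1-\eta}/4\pi\rfloor$.
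If the even part is uniform on $|m|\le2b$, the mean cosine is at least
\begin{align}
 1-\frac{1-\eta}2-\frac12\Big(\frac{4\pi b}M\Big)^2\ge\eta .
\end{align}
If it is uniform on all even $m$, the mean cosine is at most
$(1-\eta)/2<\eta$.
A mixture of the two therefore meets the second condition.
By concavity, its entropy satisfies
\begin{align}
 S(\hat r)\ge\frac{1+\eta}2\ln(2b+1)=\frac12\ln M-O(1).
\end{align}
Both for a single delay and for $\{1,M/2\}$, the data are thus
reproduced by a state with
\begin{align}
 K\sub D\le\frac v2\ln M+O(1).
\end{align}
Two delays are necessary and sufficient for the full rate.
The rule $\{1,M/2\}$, found for $M\le30$, loses at least half of that
rate asymptotically under any security analysis.

\section{Conclusion}

We have converted two-photon visibility from a test against the
classical limit into a quantitative guarantee.
The worst-case distillable entanglement and key are $FG$ up to
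$\delta(F)$, and are exactly $G$ in the absence of timing errors.
At fixed visibility, logarithmically many delays are necessary and
sufficient to approach the result of measuring all delays.
For white noise, the delays $1$ and $\sqrt M$ already suffice.

The numbers quoted for 83\% visibility depend on $F$, which has to be
measured for the same frames as the fringe.
Reference~\cite{Nakanishi} does not report it, so these numbers
illustrate the bounds and do not certify that experiment.
Our key rates are asymptotic and refer to collective attacks on states
with one photon on each side.
Finite-size effects and the exact worst case for $F<1$ remain open.

Since Eq.~(\ref{G}) needs only one visibility per delay, it can be
applied to fiber-based sources without resolving individual matrix
elements or measuring the photon frequencies.

\end{document}
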